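\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{m_{\mathrm H}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}

\begin{document}

\title[Hawking mass and rigidity: short proofs]
{Short proofs of local maximality and local rigidity for the Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'aximo and Nunes showed that, in a three-manifold with scalar curvature
at least $2$, a strictly stable minimal two-sphere which is a local maximum
of the Hawking mass has a de~Sitter--Schwarzschild neighborhood. We obtain
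this theorem as the equality case of one Cauchy--Schwarz inequality for the
index form. We also give a direct proof of their theorem that the
de~Sitter--Schwarzschild slices are local maxima, with smallness of the
$C^2$-norm relaxed to smallness of the gradient. Neither proof uses the
second variation of the mass.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature $R$ of a three-manifold restricts its
stable minimal surfaces. The mechanism, found by Schoen and Yau \cite{SY},
is to test the stability inequality with a constant and then apply the Gauss
equation and the Gauss--Bonnet theorem. When the resulting inequality is an
equality and the surface minimizes area, the metric is locally a product.
This is due to Cai and Galloway \cite{CG} for tori, to Bray, Brendle and
Neves \cite{BBN} for spheres, and to Nunes \cite{N} for higher genus.

M\'aximo and Nunes \cite{MN} found a counterpart of these results in which
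the model is a warped product and the role of area is played by the
\emph{Hawking mass}. For the lower bound $R\geqslant2$, the mass of a
two-sphere $\Sigma$ with mean curvature $H$ is
\begin{equation}\label{mass}
\mH(\Sigma)=\frac{|\Sigma|^{1/2}}{(16\pi)^{3/2}}
\left(16\pi-\int_\Sigma H^2\dsigma-\frac43|\Sigma|\right).
\end{equation}
The models are the de~Sitter--Schwarzschild metrics $g_a$, $0<a<1$, on
$\R\times\Sph^2$, recalled in Section~2. They have $R=2$, and all their
slices $\Sigma_r=\{r\}\times\Sph^2$ have the same mass.

In this paper we give short proofs of the two theorems of \cite{MN}. The
first says that the slices are local maxima of the mass.

\begin{theorem}\label{thm1}
For each $a\in(0,1)$ there is $\epsilon=\epsilon(a)>0$ with the following
property. Let $\Sigma\subset(\R\times\Sph^2,g_a)$ be the normal graph over a
slice $\Sigma_r$ of a function $\varphi\in C^2(\Sigma_r)$ with
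$\sup|\nabla\varphi|<\epsilon$. Then either $\mH(\Sigma)<\mH(\Sigma_r)$, or
$\Sigma$ is a slice.
\end{theorem}

In \cite{MN} the $C^2$-norm of $\varphi$ is assumed small, depending on $r$.
The proof there computes the second variation of the mass, shows by
compactness that it is coercive, and controls a Taylor remainder. We instead
use the Gauss equation to bound the mass by an expression containing no
second derivatives of $\varphi$. The Poincar\'e inequality on $\Sph^2$ then
finishes the proof.

The second and main theorem is the local rigidity of $g_a$.

\begin{theorem}\label{thm2}
Let $(M,g)$ be a Riemannian three-manifold with $R\geqslant2$, and let
$\Sigma\subset M$ be an embedded, strictly stable, minimal two-sphere which
locally maximizes the Hawking mass. Then $\Sigma$ has constant Gauss
curvature $1/a^2$ for some $a\in(0,1)$, and $\Sigma$ has a neighborhood
isometric to $((-\epsilon,\epsilon)\times\Sph^2,g_a)$ for some $\epsilon>0$.
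\end{theorem}

We use local maximality only in its weakest sense: for each smooth variation
$\Sigma(t)$ of $\Sigma$, we have $\mH(\Sigma(t))\leqslant\mH(\Sigma)$ when
$|t|$ is small.

Here is the argument. Near $\Sigma$ there are spheres $\Sigma(t)$ with mean
curvature $t$, and their index forms $Q$ are inner products. If $\rho$ is
the normal speed, then the area of $\Sigma(t)$ is $Q(\rho,1)$ and its
derivative is $t\,Q(\rho,\rho)$. Consequently the derivative of the mass is
$t$ times a positive multiple of
\[
Q(\rho,\rho)\,Q(1,1)-Q(\rho,1)^2+(\text{a nonnegative curvature term}).
\]
By Cauchy--Schwarz this is nonnegative, and by maximality it vanishes. Its
vanishing determines the metric.

We now compare this with earlier work. Monotonicity of the Hawking mass
along stable spheres of constant mean curvature (CMC) goes back to Bray's
thesis \cite{Bray}. The proof in \cite{MN} first derives an infinitesimal
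rigidity statement from the second variation of the mass. It uses that
statement to build a CMC foliation, and then estimates the oscillation of
the lapse by the stability of the leaves. See \cite{BBB} for a charged
version along the same lines.

The closest work, and the simplest earlier proof known to us, is that of
Park \cite{P}, who treats charged data and any cosmological constant. Park
already avoids the infinitesimal step by using the family with $H=t$, and
our formula \eqref{gram} is a rearrangement of the uncharged case of
\cite[Theorem~3.1]{P}. We claim neither the family nor the monotonicity as
new. What we add for Theorem~\ref{thm2} is a shorter route, which omits
three parts of that proof.
\begin{itemize}
\item In \cite{P} the maximum principle is used to show that $\rho>0$, so
that the spheres foliate. We need no sign for $\rho$ and no maximum
principle. The foliation comes out of the equality case.
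\item In \cite{P} the lapse is split into its mean and its oscillation,
which are related by two integral identities. In the Gram determinant form,
the sign and the equality case are visible at once.
\item In \cite{P} the metric is recovered on each side of $\Sigma$ from a
first-order equation that degenerates at $\Sigma$, and the sides are glued.
As in \cite{MN}, we use the equation $R=2$ on both sides at once. We also
read off from it that $\Sigma$ is round.
\end{itemize}

\begin{remark}
In \cite{MN} the last term of \eqref{mass} is written as
$\frac23\Lambda|\Sigma|$ with $\Lambda=\inf R$, and the theorems are proved
with the normalization $\Lambda=2$. Any other $\Lambda>0$ reduces to this one
on replacing $g$ by $\frac\Lambda2g$, which multiplies the mass by a
constant. The model is then rescaled accordingly.
\end{remark}

\section{Preliminaries}

Let $\Sigma\subset(M,g)$ be an embedded two-sphere. Being simply connected,
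it has a unit normal $\nu$. We write $A=\nabla\nu$ for the second
fundamental form, $H$ for its trace, $\Ao$ for its trace-free part, and $K$
for the Gauss curvature. The Gauss equation is
\begin{equation}\label{gauss}
K=\frac R2-\Ric(\nu,\nu)+\frac{H^2}4-\frac{|\Ao|^2}2 .
\end{equation}
The Jacobi operator and the index form of $\Sigma$ are
\[
L=\Delta_\Sigma+\Ric(\nu,\nu)+|A|^2,\qquad
Q(\phi,\psi)=-\int_\Sigma\psi\,L\phi\dsigma .
\]
Strict stability means that the lowest eigenvalue of $-L$ is positive, that
is, that $Q$ is an inner product on $C^\infty(\Sigma)$. If a family of
surfaces moves with velocity $\rho\nu$, the induced metric $g_t$, the area
element and the mean curvature satisfy the standard formulae (see \cite{HP})
\begin{equation}\label{var}
\partial_tg_t=2\rho A,\qquad
\partial_t(\dd\sigma)=\rho H\dsigma,\qquad
\partial_tH=-L\rho .
\end{equation}

Next we describe the model. For a surface $(\Sigma,h)$, the metric
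$\dd r^2+u(r)^2h$ has $\partial_r$ as an eigenvector of its Ricci tensor,
with eigenvalue $-2u''/u$, and the other two eigenvalues are equal. Its
scalar curvature is $2(K_h-u'^2-2uu'')/u^2$, so $R=2$ if and only if
\begin{equation}\label{ode}
u^2+u'^2+2uu''=K_h .
\end{equation}
For $a\in(0,1)$, let $u=u_a$ solve \eqref{ode} with $K_h=1$, $u(0)=a$ and
$u'(0)=0$. This solution is periodic, with minimum $a$. The
\emph{de~Sitter--Schwarzschild metric} is $g_a=\dd r^2+u_a(r)^2g_{\Sph^2}$.
By \eqref{ode}, the quantity
\begin{equation}\label{first}
\mH(\Sigma_r)=\frac u2\Big(1-u'^2-\frac{u^2}3\Big)
\end{equation}
has zero derivative, so it equals $m_a=\frac a2(1-\frac{a^2}3)>0$. Hence
\begin{equation}\label{bounds}
a\leqslant u\leqslant\sqrt3,\qquad u'^2\leqslant1-\frac{a^2}3 .
\end{equation}
Equations \eqref{ode} and \eqref{first} give $-2u''/u=\frac23-2m_a/u^3$.
Since $R=2$, the other Ricci eigenvalue is $\frac23+m_a/u^3$. Thus, for a
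unit vector $\nu$,
\begin{equation}\label{ricci}
\Ric(\nu,\nu)=\frac23-\frac{m_a}{u^3}
\big(3\langle\nu,\partial_r\rangle^2-1\big).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

We first remove the second derivatives from the mass. Evaluating the mass
through the Gauss equation and the Ricci tensor of a model is a familiar
device; see for instance \cite[Section~5]{A}.

\begin{proposition}\label{firstorder}
If $\Sigma\subset(\R\times\Sph^2,g_a)$ is a $C^2$ graph over a slice, then
\[
\mH(\Sigma)\leqslant\frac{4m_a|\Sigma|^{1/2}}{(16\pi)^{3/2}}
\int_\Sigma\frac{3\langle\nu,\partial_r\rangle^2-1}{u^3}\dsigma .
\]
\end{proposition}

\begin{proof}
Both sides are continuous in the $C^2$ topology, so we may take $\Sigma$
smooth. By \eqref{gauss} and \eqref{ricci},
\[
4K-H^2-\frac43=\frac{4m_a}{u^3}
\big(3\langle\nu,\partial_r\rangle^2-1\big)-2|\Ao|^2 .
\]
By Gauss--Bonnet, the integral of the left side is the parenthesis in
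\eqref{mass}. Now discard the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\Sigma=\{(f(x),x):x\in\Sph^2\}$, where $f=r+\varphi$. In this proof,
gradients and averages $\fint$ refer to the unit sphere, so
$|\nabla f|<\sqrt3\,\epsilon$ by \eqref{bounds}. Put
\[
c=\fint u(f),\qquad y=\frac{u(f)}c,\qquad
W=\Big(1+\frac{|\nabla f|^2}{u(f)^2}\Big)^{1/2}.
\]
Then $\dd\sigma=c^2y^2W\dsigma_{\Sph^2}$ and
$\langle\nu,\partial_r\rangle^2=W^{-2}$, and Proposition~\ref{firstorder}
becomes
\begin{equation}\label{XY}
\mH(\Sigma)\leqslant m_aX^{1/2}Y,\qquad\text{where}\quad
X=\fint y^2W,\quad Y=\fint\frac{3-W^2}{2yW}.
\end{equation}
By \eqref{bounds} we have $|y-1|\leqslant\sqrt3\pi\epsilon/a$ and
$0\leqslant W^2-1\leqslant3\epsilon^2/a^2$. In particular $X,Y>0$ for small
$\epsilon$, and the inequality of arithmetic and geometric means gives
$XY^2\leqslant\big(\frac{X+2Y}3\big)^3$. It therefore suffices to show that
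$X+2Y<3$ when $f$ is not constant.

We have the algebraic identity
\[
y^2W+\frac{3-W^2}{yW}-3=\alpha\,(y-1)^2-\beta\,(W^2-1),
\]
where
\[
\alpha=1+\frac2y,\qquad
\beta=\frac1{W+1}\Big(\frac{W+3}{yW}-y^2\Big).
\]
Since $\fint y=1$ and $|\nabla y|^2=u'(f)^2y^2(W^2-1)$, the Poincar\'e
inequality on $\Sph^2$ and \eqref{bounds} give
\[
\fint(y-1)^2\leqslant\frac12\fint|\nabla y|^2
\leqslant\frac12\Big(1-\frac{a^2}3\Big)\fint y^2(W^2-1).
\]
Therefore
\[
X+2Y-3\leqslant
\left[\frac12\Big(1-\frac{a^2}3\Big)(\max\alpha)(\max y^2)-\min\beta\right]
\fint(W^2-1).
\]
As $\epsilon\to0$ we have $y,W\to1$, $\alpha\to3$ and $\beta\to\frac32$,
uniformly in $x$, $r$ and $\varphi$. The bracket thus tends to $-a^2/2$, and
is negative for some $\epsilon=\epsilon(a)$. Finally, $\fint(W^2-1)>0$
unless $f$ is constant, in which case $\Sigma$ is a slice.
\end{proof}

\section{The index form and the derivative of the Hawking mass}

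For a two-sphere $\Sigma$ in a three-manifold $(M,g)$, set
\[
D=\frac12\int_\Sigma\big(R-2+|\Ao|^2\big)\dsigma .
\]
If $R\geqslant2$ then $D\geqslant0$, with equality exactly when $\Sigma$ is
umbilic and $R=2$ on $\Sigma$. Integrating \eqref{gauss}, and using
$|A|^2=|\Ao|^2+H^2/2$ and Gauss--Bonnet, we get
\begin{equation}\label{Q11}
Q(1,1)+D=4\pi-|\Sigma|-\frac34\int_\Sigma H^2\dsigma .
\end{equation}

The next identity needs no assumption on stability, on curvature, or on the
sign of the speed.

\begin{proposition}\label{derivative}
Let $\Sigma(t)$ be a smooth family of two-spheres moving with velocity
$\rho\nu$, and suppose that $H=t$ on $\Sigma(t)$. Then
\begin{equation}\label{gram}
\frac{\dd}{\dd t}\mH(\Sigma(t))
=\frac{2t\,G(t)}{(16\pi)^{3/2}|\Sigma(t)|^{1/2}},
\end{equation}
where, with $Q$ and $D$ computed on $\Sigma(t)$,
\[
G(t)=\big[Q(\rho,\rho)\,Q(1,1)-Q(\rho,1)^2\big]+Q(\rho,\rho)\,D .
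\]
\end{proposition}

\begin{proof}
By \eqref{var} we have $-L\rho=1$, that is,
\begin{equation}\label{riesz}
Q(\rho,\psi)=\int_{\Sigma(t)}\psi\dsigma\qquad\text{for every }\psi .
\end{equation}
So the area $S=|\Sigma(t)|$ satisfies $S=Q(\rho,1)$ and
$S'=t\int\rho\dsigma=t\,Q(\rho,\rho)$. The derivative of
$(16\pi)^{3/2}\mH(\Sigma(t))=S^{1/2}\big(16\pi-t^2S-\frac43S\big)$ is
\[
2S^{-1/2}\Big[S'\Big(4\pi-S-\frac34t^2S\Big)-tS^2\Big].
\]
By \eqref{Q11}, the last bracket equals
$t\,Q(\rho,\rho)\big(Q(1,1)+D\big)-t\,Q(\rho,1)^2=t\,G(t)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

It remains to produce a family to which Proposition~\ref{derivative}
applies. This is a direct use of the inverse function theorem, as in
\cite[Lemma~2.3]{P}.

\begin{proposition}\label{family}
Let $\Sigma\subset M$ be an embedded, strictly stable, minimal two-sphere.
There are $\delta>0$ and a smooth family of embeddings
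$F(t,\cdot):\Sigma\to M$, $|t|<\delta$, with $F(0,x)=x$ and normal velocity
$\partial_tF=\rho\nu$, such that each $\Sigma(t)=F(t,\Sigma)$ has $H=t$ and
positive definite index form.
\end{proposition}

\begin{proof}
Let $\mathcal H(w)$ be the mean curvature of the normal graph of $w$ over
$\Sigma$. This defines a smooth map from a neighborhood of $0$ in
$C^{2,1/2}(\Sigma)$ to $C^{0,1/2}(\Sigma)$, with $\mathcal H(0)=0$. Its
differential at $0$ is $-L$, which is invertible by strict stability. Let
$\Sigma(t)$ be the graph of $w_t=\mathcal H^{-1}(t)$, for $|t|$ small. By
elliptic regularity, $w_t(x)$ is smooth in $(t,x)$. The lowest eigenvalue of
$-L$ on $\Sigma(t)$ is continuous in $t$, so it stays positive for small
$|t|$. To make the velocity normal, compose the graph parametrizations with
the flow on $\Sigma$ that cancels its tangential part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
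Take the family of Proposition~\ref{family}, with $\delta$ so small that
$\mH(\Sigma(t))\leqslant\mH(\Sigma)$ for $|t|<\delta$. On each $\Sigma(t)$
the form $Q$ is an inner product, and $Q(\rho,\rho)>0$ because $-L\rho=1$.
Both terms of $G(t)$ are therefore nonnegative, the first by the
Cauchy--Schwarz inequality. Integrating \eqref{gram}, we find, for either
sign of $t$,
\[
0\geqslant\mH(\Sigma(t))-\mH(\Sigma)
=\frac2{(16\pi)^{3/2}}\int_0^t
\frac{\tau\,G(\tau)}{|\Sigma(\tau)|^{1/2}}\,\dd\tau\geqslant0 .
\]
Since $G$ is continuous, it vanishes identically. So $D=0$ and equality
holds in Cauchy--Schwarz. In other words, on every $\Sigma(t)$,
\[
R=2,\qquad A=\frac t2\,g_t,\qquad \rho=\rho(t)\ \text{ is constant}.
\]
Moreover $\rho(t)>0$, since $\rho(t)|\Sigma(t)|=Q(\rho,\rho)$ by
\eqref{riesz}. After decreasing $\delta$, the map $F$ is thus a
diffeomorphism onto a neighborhood of $\Sigma$, and
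$F^*g=\rho(t)^2\dd t^2+g_t$.

Write $|\Sigma|=4\pi a^2$ with $a>0$. At $t=0$, \eqref{Q11} reads
$4\pi-|\Sigma|=Q(1,1)>0$, so $a<1$. Let $h=a^{-2}g_0$, a metric of area
$4\pi$, and introduce the coordinate $r=\int_0^t\rho(\tau)\,\dd\tau$. By
\eqref{var}, $\partial_rg_t=2A=t\,g_t$. Hence
\[
F^*g=\dd r^2+u(r)^2h,\qquad
u(r)=a\exp\Big(\frac12\int_0^rt(s)\,\dd s\Big),
\]
and in particular $u(0)=a$ and $u'(0)=0$.

This metric has $R=2$, so \eqref{ode} holds. The left side of \eqref{ode}
depends only on $r$, and the right side only on the point of $\Sigma$. So
$K_h$ is constant, and $K_h=1$ by Gauss--Bonnet. Thus $(\Sigma,h)$ is the
unit sphere, $\Sigma$ has Gauss curvature $1/a^2$, and $u$ solves the
initial value problem that defines $u_a$. By uniqueness $u=u_a$, and
$F^*g=g_a$ on $(-\epsilon,\epsilon)\times\Sigma$ for some $\epsilon>0$.
\end{proof}

\end{document}
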